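\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cav}{\mathscr C}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{An Elementary Proof of Exponential Decay\\ for a Pendulum with a Liquid-Filled Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galdi and Mazzone proved that the lower equilibrium of a pendulum filled with a viscous liquid is exponentially stable. They also proved that weak solutions starting below the energy of the upper equilibrium eventually become regular and approach the lower one exponentially fast. We give a short proof of both results. One test function and one multiplier show that the energy decays exponentially from time zero, and regularity is then read off from the energy inequality. No linearization principle, invariance principle or weak--strong uniqueness theorem is used, and the constants depend on the solution only through a bound on its initial energy.
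\end{abstract}

\section*{Introduction}

A viscous liquid enclosed in a rigid body dissipates energy only while it moves relative to the body. It is nevertheless able to damp the motion of the body itself. The basic example is a hollow pendulum, full of liquid, that swings about a frictionless horizontal axis.

For the full nonlinear equations, Galdi and Mazzone \cite{GM1} showed by dynamical systems methods that every weak solution becomes regular and tends to an equilibrium. In \cite{GM2} they obtained the rate. They prove there an abstract linearization principle for operators with a kernel, verify its hypotheses through a study of the linearized problem, and deduce local exponential stability \cite[Theorem 2.1]{GM2}. Combining this with the regularity and convergence theorems of \cite{GM1}, they reach their main result, the exponential decay of weak solutions with large data \cite[Theorem 3.1]{GM2}. Linearization principles, among them that of \cite{PSZ}, also underlie the exponential rates known for a free body \cite{Ga2,MPS} and for a heavy solid \cite{CDM}.

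Our objective is to prove these two theorems of \cite{GM2} directly. The abstract principle, which serves there as a tool, is neither used nor reproved. The main observation is as follows. Let $v$ be the relative velocity of the liquid, $\varphi$ the angle of the pendulum, and $\omega=\dot\varphi$. Testing the equation of the liquid with one fixed field produces a quantity $m$ such that
\[
m=\omega+O(\|v\|),\qquad \dot m=+k\sin\varphi+O(\|v\|),\qquad k>0 .
\]
This is the pendulum equation with gravity \emph{reversed}. Hence the derivative of $m\varphi$ is $\omega^2+k\varphi\sin\varphi$, up to terms that viscosity controls. This is exactly the dissipation missing from the energy inequality.

Several ingredients are borrowed. Cross terms like $m\varphi$, and the integral inequality that converts them into decay, are standard for damped waves \cite{HZ,Ko}. Our test function makes quantitative the fact, used in \cite{GM2}, that a rigid rotation is not a gradient. The positivity of the modified scalar product is also found in \cite{GM2}. The estimates of Section 1 are classical for smooth solutions of the Navier--Stokes equations (see \cite{Hey}). We derive them for weak solutions by means of the Yosida approximation (see \cite{So}), subtracting an identity from the energy inequality as in Serrin's uniqueness argument \cite{Se}. The estimate of fractional norms follows Fujita and Kato \cite{FK}, as does the one in \cite{GM2}. All the results that we quote without proof are textbook facts and are stated where they are used.

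Section 1 contains a regularity estimate for a forced equation of Navier--Stokes type. In Section 2 we prove the decay of the energy (Lemma \ref{lem:energy}) and the stability theorem (Theorem \ref{thm:stab}). The theorem for large data (Theorem \ref{thm:main}) follows in Section 3 from the lemmas alone.

As for notation, $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and norm of $L^2$, while $\|\cdot\|_p$ and $\|\cdot\|_{2,2}$ are the norms of $L^p$ and $W^{2,2}$. Constants $c,c_0,c_1$ depend only on the domain, the physical parameters and, where it occurs, the exponent $\alpha$. Constants $K$ may also depend on a bound $E_*$ for the initial energy. The values of $c$ and $K$ may change from line to line.

\section{A General Regularity Estimate}

Let $\cav\subset\R^3$ be a bounded domain of class $C^2$ and let $\nu>0$. Set $H=L^2_\sigma(\cav)$ and $V=H\cap W^{1,2}_0(\cav)$. Let $\langle\cdot,\cdot\rangle$ be any scalar product on $H$ whose norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|$. Define $\Pi:L^2\to H$ and the operator $A$ by
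\[
\langle\Pi g,\phi\rangle=(g,\phi)\quad(\phi\in H),\qquad A=-\nu\,\Pi\Delta,\qquad D(A)=W^{2,2}\cap V .
\]
The Stokes operator $A_0$ is an isomorphism of $W^{2,2}\cap V$ onto $H$ \cite[Section IV.6]{Ga1}. So is $A$, because $\Pi$ is the Helmholtz projector followed by an automorphism of $H$. Since $\langle Au,\phi\rangle=\nu(\nabla u,\nabla\phi)$ for $\phi\in V$, the operator $A$ is positive and self-adjoint for $\langle\cdot,\cdot\rangle$, and $D(A^{1/2})=V$. It has an orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. The spaces $D(A^\alpha)$ and $D(A_0^\alpha)$ coincide, with equivalent norms, since both are the complex interpolation space $[H,D(A)]_\alpha$.

For $u,w,z\in V$ we have $(u\cdot\nabla w,z)=-(u\cdot\nabla z,w)$ and
\begin{align}
|(u\cdot\nabla w,z)|&\le c\,\|\nabla u\|\,\|\nabla w\|\,\|\nabla z\|,\label{tri}\\
\|u\cdot\nabla w\|\le\|u\|_6\|\nabla w\|_3&\le c\,\|\nabla u\|\,\|A^\alpha w\|,\qquad \tfrac34\le\alpha\le1,\quad w\in D(A^\alpha).\label{bil}
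\end{align}
These follow from the H\"older and Sobolev inequalities. For \eqref{bil}, interpolate between $\nabla:D(A^{1/2})\to L^2$ and $\nabla:D(A)\to L^6$.

Let $s<T\le\infty$ and $f\in L^2(s,T;L^2)$. Throughout this section, $v$ is a function in $C_w([s,T);H)\cap L^2_{\rm loc}([s,T);V)$ that satisfies
\begin{equation}\label{weak}
\frac{d}{dt}\langle v,\phi\rangle+\nu(\nabla v,\nabla\phi)=(f-v\cdot\nabla v,\phi),\qquad\phi\in V,
\end{equation}
in the sense of distributions, and
\begin{equation}\label{ei}
\|v(t)\|_*^2+2\nu\int_s^t\|\nabla v\|^2\le\|v(s)\|_*^2+2\int_s^t(f,v),\qquad s\le t<T .
\end{equation}

\begin{lemma}\label{lem:H1}
There is $\delta>0$, independent of $s$, $T$, $f$ and $v$, such that if $v(s)\in V$ and
\[
\sigma:=\|\nabla v(s)\|^2+\int_s^T\|f\|^2\le\delta,
\]
then
\[
\sup_{s\le t<T}\|\nabla v(t)\|^2+\int_s^T\big(\|v\|_{2,2}^2+\|v_t\|^2\big)\le c\,\sigma .
\]
\end{lemma}

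\begin{proof}
For $\varepsilon>0$ let $w=(1+\varepsilon A)^{-1}v$ and $z=Aw$, so that $v=w+\varepsilon z$. The resolvent is compact from $H$ to $V$, so $w\in C([s,T);V)$. Multiply \eqref{weak} with $\phi=\phi_j$ by $2\langle v,\phi_j\rangle/(1+\varepsilon\lambda_j)$, integrate in time, and sum over $j$. The partial sums of $w$ converge in $V$ and are locally bounded there. Hence \eqref{tri} and dominated convergence give
\[
\langle v,w\rangle\Big|_s^t+2\nu\int_s^t(\nabla v,\nabla w)=2\int_s^t(f-v\cdot\nabla v,w).
\]
Subtracting this from \eqref{ei} and dividing by $\varepsilon$, we obtain
\begin{equation}\label{yos}
y(t)+2\int_s^t d\le y(s)+2\int_s^t\big[(f,z)+\varepsilon^{-1}(v\cdot\nabla v,w)\big],
\end{equation}
where
\[
y:=\langle v,z\rangle=\nu\|\nabla w\|^2+\varepsilon\|z\|_*^2,\qquad
d:=\nu(\nabla v,\nabla z)=\|z\|_*^2+\varepsilon\nu\|\nabla z\|^2 .
\]
At almost every time $v$, and hence $z$, lies in $V$. By antisymmetry, \eqref{bil} with $\alpha=1$, and \eqref{tri},
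\[
\varepsilon^{-1}(v\cdot\nabla v,w)=-(v\cdot\nabla w,z)
=-(w\cdot\nabla w,z)-\varepsilon(z\cdot\nabla w,z)\le c_0\|\nabla w\|\,d .
\]
Moreover, $2(f,z)\le\frac12d+c\|f\|^2$, and the eigenfunction expansion shows that $y(s)\le\nu\|\nabla v(s)\|^2$. Thus, as long as $c_0\|\nabla w\|\le\frac14$ on $[s,t]$, inequality \eqref{yos} yields
\begin{equation}\label{boot}
\nu\|\nabla w(t)\|^2+\int_s^t\|Aw\|_*^2\le c_1\sigma ,
\end{equation}
with $c_1\ge\nu$ independent of $\varepsilon$. Choose $\delta$ so that $c_0(c_1\delta/\nu)^{1/2}<\frac14$. The continuous function $c_0\|\nabla w\|$ then starts below $\frac14$ and, by \eqref{boot}, never reaches that value. So \eqref{boot} holds for all $t\in[s,T)$. Letting $\varepsilon\to0$, by monotone convergence in the eigenfunction expansions, we get the same bound with $v$ in place of $w$. Now \eqref{weak} reads
\begin{equation}\label{strong}
v_t+Av=\Pi(f-v\cdot\nabla v)\qquad\text{a.e. in }(s,T),
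\end{equation}
and the bound for $v_t$ follows from \eqref{bil}.
\end{proof}

\begin{lemma}\label{lem:H2}
Suppose in addition that $T=\infty$ and $f_t\in L^2(s,\infty;L^2)$. If the number $\delta$ in Lemma \ref{lem:H1} is chosen small enough, then $v\in C^1((s,\infty);H)$ and
\[
\|v_t(t)\|^2+\|v(t)\|_{2,2}^2\le c\,\sigma',\qquad \sigma':=\sigma+\int_s^\infty\|f_t\|^2,\qquad\text{for all }t\ge s+1 .
\]
\end{lemma}

\begin{proof}
For $h>0$ let $u=(v(\cdot+h)-v)/h$ and $g=(f(\cdot+h)-f)/h$. By \eqref{strong}, \eqref{tri} and the bound $\|\nabla v\|^2\le c\delta$,
\[
\frac d{dt}\|u\|_*^2+2\nu\|\nabla u\|^2=2(g,u)-2(u\cdot\nabla v,u)\le\nu\|\nabla u\|^2+c\|g\|^2 .
\]
Multiplying by $\theta(t)=\min\{t-s,1\}$ and integrating, we find
\[
\theta(t)\|u(t)\|_*^2+\nu\int_s^t\theta\|\nabla u\|^2\le c\int_s^\infty\big(\|v_t\|^2+\|f_t\|^2\big)\le c\,\sigma' .
\]
As $h\to0$ this gives $\theta\|v_t\|^2\le c\sigma'$ a.e., and $v_t\in L^2(I;V)$ for every compact interval $I\subset(s,\infty)$. By \eqref{weak} and \eqref{tri}, it follows that $v_{tt}\in L^2(I;V')$. A function in $L^2(I;V)$ with derivative in $L^2(I;V')$ is continuous with values in $H$ \cite[Chapter III, Lemma 1.2]{Te}. This proves the assertions on $v_t$.

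Finally, \eqref{strong} and \eqref{bil} give, almost everywhere,
\[
\|Av\|\le c\big(\|v_t\|+\|f\|\big)+c\sqrt\delta\,\|Av\| .
\]
We absorb the last term and use $\sup\|f\|^2\le\int_s^\infty(\|f\|^2+\|f_t\|^2)\le\sigma'$. The resulting bound on $\|v\|_{2,2}$ extends to every $t\ge s+1$ by weak lower semicontinuity.
\end{proof}

\section{Decay of the Energy and Stability of the Equilibrium Configurations}

Consider a rigid body that turns about the horizontal axis $\R e_3$, with its cavity $\cav$ full of a liquid of density $\rho$ and viscosity $\mu=\rho\nu$. Put $r=e_3\times x$. In a frame attached to the body, the equations of motion are \cite[(2.1)]{GM2}
\begin{equation}\label{sys}
\begin{gathered}
v_t+\dot\omega\,r+v\cdot\nabla v+2\omega\,e_3\times v=\nu\Delta v-\rho^{-1}\nabla p,\qquad
\nabla\cdot v=0,\qquad v|_{\partial\cav}=0,\\
\dot\omega-\dot a=-k\sin\varphi,\qquad\dot\varphi=\omega,\qquad\text{where } a=-\frac\rho\C\,(v,r),\quad k=\frac{\beta^2}\C .
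\end{gathered}
\end{equation}
Here $\C=\C_{\mathscr B}+\rho\|r\|^2$ is the total moment of inertia about the axis, and $\C_{\mathscr B}>0$ is that of the body. The constant $\beta^2>0$ is the total weight times the distance of the center of mass from the axis.

In \cite{GM2} the angle is represented by the direction of gravity $\chi=(\cos\varphi,-\sin\varphi,0)$. The equation $\dot\chi+\omega e_3\times\chi=0$ used there is equivalent to $\dot\varphi=\omega$. We always take $\varphi(0)\in(-\pi,\pi]$. The lower and upper equilibria are $\mathsf s^\pm=(v=0,\ \omega=0,\ \chi=\pm e_1)$.

From now on we choose
\[
\langle u,w\rangle=(u,w)-\frac\rho\C\,(u,r)(w,r).
\]
By the Schwarz inequality, $(\C_{\mathscr B}/\C)\|u\|^2\le\|u\|_*^2\le\|u\|^2$. Since $\rho\|v\|_*^2=\rho\|v\|^2-\C a^2$, the total energy, normalized to vanish at $\mathsf s^+$, is
\[
E=\frac\rho2\|v\|_*^2+\frac\C2(\omega-a)^2+\beta^2(1-\cos\varphi).
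\]
Its value at $\mathsf s^-$ is $2\beta^2$.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T)$, $T\le\infty$, is a triple with
\[
v\in C_w([0,T);H)\cap L^2_{\rm loc}([0,T);V),\qquad\omega\in C([0,T)),\qquad\varphi\in C^1([0,T)),
\]
that has the following two properties.
\begin{itemize}
\item[(a)] It satisfies \eqref{sys} in the sense of distributions. For the liquid, this means that
\begin{equation}\label{wf}
\frac d{dt}\big[(v,\phi)+\omega(r,\phi)\big]+\nu(\nabla v,\nabla\phi)+(v\cdot\nabla v+2\omega\,e_3\times v,\phi)=0
\end{equation}
for all solenoidal $\phi\in C_0^\infty(\cav)$, and hence, by density, for all $\phi\in V$.
\item[(b)] For $s=0$ and for almost every $s>0$ (we call these times \emph{admissible}),
\begin{equation}\label{sei}
E(t)+\mu\int_s^t\|\nabla v\|^2\le E(s),\qquad s\le t<T .
\end{equation}
\end{itemize}
\end{definition}

For $T=\infty$ this is the class of \cite{GM1,GM2}; see also Remark \ref{rem:misprint}. Every weak solution satisfies \eqref{weak} and, from each admissible time $s$, also \eqref{ei}, with
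\begin{equation}\label{force}
f=k\sin\varphi\;r-2\omega\,e_3\times v .
\end{equation}
Indeed, the bracket in \eqref{wf} equals $\langle v,\phi\rangle+(\omega-a)(r,\phi)$, which gives \eqref{weak}. To get \eqref{ei}, subtract from \eqref{sei} the integral of the identity
\begin{equation}\label{body}
\frac d{dt}\Big[\frac\C2(\omega-a)^2+\beta^2(1-\cos\varphi)\Big]=\beta^2a\sin\varphi=-\rho\,(f,v).
\end{equation}

The next lemma is the heart of the proof. We write
\[
\D=\|\nabla v\|^2+\omega^2+\varphi^2 .
\]

\begin{lemma}\label{lem:energy}
Let $E_*<2\beta^2$. There are $K,\kappa>0$ such that every weak solution on $[0,T)$ with $E(0)\le E_*$ satisfies
\[
\|v(t)\|^2+\omega(t)^2+\varphi(t)^2+\int_t^T\D\le K\,E(0)\,e^{-2\kappa t},\qquad0\le t<T .
\]
\end{lemma}

\begin{proof}
The bound $E\le E_*$ gives $\|v\|+|\omega|\le K$. It also confines $\varphi$ to a fixed compact subinterval of $(-\pi,\pi)$. Therefore
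\begin{equation}\label{equiv}
\varphi^2\le K\varphi\sin\varphi,\qquad K^{-1}E\le\|v\|^2+\omega^2+\varphi^2\le KE .
\end{equation}

Fix $\zeta\in C_0^\infty(\cav)$ with $\int\zeta=\frac12$, and let $\psi=\nabla\times(\zeta e_3)$. Since $\nabla\times r=2e_3$, we have $(r,\psi)=1$. Take $\phi=\psi$ in \eqref{wf} and move the derivatives onto $\psi$. We find that $q:=\omega+(v,\psi)$ is Lipschitz continuous, with
\begin{equation}\label{q}
|\dot q|=\big|\nu(v,\Delta\psi)+(v\cdot\nabla\psi,v)-2\omega(e_3\times v,\psi)\big|\le K\|v\| .
\end{equation}
Hence $m:=2q-(\omega-a)$ satisfies
\[
|m-\omega|\le c\|v\|,\qquad|\dot m-k\sin\varphi|\le K\|v\| .
\]
By \eqref{equiv} and Young's inequality,
\[
\frac d{dt}(m\varphi)\ge\omega^2+k\varphi\sin\varphi-K\|v\|\big(|\omega|+|\varphi|\big)
\ge K^{-1}(\omega^2+\varphi^2)-K\|v\|^2 .
\]
Integrate this from an admissible $s$ to $t$. Using $|m\varphi|\le KE$, Poincar\'e's inequality and \eqref{sei}, we obtain
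\begin{equation}\label{key}
Y(s):=E(t)+\int_s^t\D\le KE(s).
\end{equation}

Keep $t$ fixed. Since $E\le K\D$, inequality \eqref{key} implies $2\kappa Y(s)\le\D(s)=-Y'(s)$ for almost every $s\in(0,t)$, with $\kappa>0$ depending only on the constants above. Thus
\[
E(t)=Y(t)\le e^{-2\kappa t}\,Y(0)\le KE(0)\,e^{-2\kappa t}.
\]
Inserting this into \eqref{key} gives $\int_s^T\D\le KE(0)e^{-2\kappa s}$ for admissible $s$, and then for all $s$ by continuity.
\end{proof}

We can now prove \cite[Theorem 2.1]{GM2}.

\begin{theorem}\label{thm:stab}
Let $\alpha\in[\frac34,1)$. There are $\eta,c,\kappa>0$ such that, if $v(0)\in D(A_0^\alpha)$ and
\[
\|A_0^\alpha v(0)\|+|\omega(0)|+|\chi(0)-e_1|<\eta,
\]
then \eqref{sys} has a unique solution with
\begin{gather*}
v\in C([0,\infty);D(A_0^\alpha))\cap C((0,\infty);D(A_0))\cap C^1((0,\infty);H),\\
\omega\in C([0,\infty))\cap C^1((0,\infty)),\qquad\chi\in C^1([0,\infty))\cap C^2((0,\infty)).
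\end{gather*}
For all $t\ge0$ this solution satisfies
\[
\|A_0^\alpha v(t)\|+|\omega(t)|+|\chi(t)-e_1|\le c\,\big(\|A_0^\alpha v(0)\|+|\omega(0)|+|\chi_2(0)|\big)\,e^{-\kappa t}.
\]
In particular, $\mathsf s^+$ is stable in this norm. The equilibrium $\mathsf s^-$ is unstable in the same norm.
\end{theorem}

\begin{proof}
We use the standard local existence theorem \cite[Theorems 3.3.3 and 3.3.4]{He}. Let $L$ be positive and self-adjoint in a Hilbert space $X$, and let $F:D(L^\alpha)\to X$ be Lipschitz on bounded sets. Then, for each initial value in $D(L^\alpha)$, the equation $U_t+LU=F(U)$ has a unique maximal solution in
\[
C([0,T);D(L^\alpha))\cap C((0,T);D(L))\cap C^1((0,T);X).
\]
It obeys Duhamel's formula, and it is unbounded in $D(L^\alpha)$ if $T<\infty$.

System \eqref{sys} consists of \eqref{strong}, with $f$ given by \eqref{force}, and two ordinary differential equations. By \eqref{bil}, the quoted theorem applies with $U=(v,\omega-a,\varphi)$ and $L=\operatorname{diag}(A,1,1)$. The solution has the stated regularity on $[0,T)$. Testing \eqref{strong} with $v$ and using \eqref{body} gives \eqref{sei} with equality, so it is also a weak solution.

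Put $n=\|A_0^\alpha v(0)\|+|\omega(0)|+|\chi_2(0)|$, so that $n<\eta$. For small $\eta$ we have $E(0)\le cn^2\le\beta^2$. Lemma \ref{lem:energy} with $E_*=\beta^2$, followed by Lemma \ref{lem:H1} with $s=0$, gives
\[
|\omega|+|\varphi|+\|f\|\le c\,n\,e^{-\kappa t},\qquad\|\nabla v\|\le c\,n\qquad\text{on }[0,T).
\]
We may assume that $\kappa<\lambda_1/2$. Let $M(t)=\max_{\tau\le t}e^{\kappa\tau}\|A^\alpha v(\tau)\|$. Duhamel's formula for \eqref{strong}, the bound $\|A^\alpha e^{-\tau A}\|\le c\tau^{-\alpha}e^{-\lambda_1\tau/2}$ and \eqref{bil} yield
\[
M(t)\le cn+cn\big(1+M(t)\big)\int_0^\infty\tau^{-\alpha}e^{-(\lambda_1/2-\kappa)\tau}\,d\tau .
\]
For small $\eta$ this implies $M\le cn$. Hence $T=\infty$, and the estimate follows because $|\chi-e_1|\le|\varphi|$.

Finally, take $v(0)=0$, $\omega(0)=0$ and $\varphi(0)<\pi$ arbitrarily close to $\pi$. Then $E(0)<2\beta^2$. If the solution stayed within distance $1$ of $\mathsf s^-$, it would be global, and Lemma \ref{lem:energy} would give $\chi\to e_1$. This is a contradiction.
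\end{proof}

\section{Long-Time Behavior of Weak Solutions with Large Initial Data}

The following theorem contains \cite[Theorem 3.1]{GM2}. In that statement, the time $t_0$ and the constant in front of the exponential were allowed to depend on the solution.

\begin{theorem}\label{thm:main}
Let $E_*<2\beta^2$. There are $t_0,K,\kappa>0$, depending only on $E_*$, the cavity and the physical parameters, with the following property. Every weak solution on $[0,\infty)$ with $E(0)\le E_*$ satisfies $v\in C^1([t_0,\infty);H)$, $\omega\in C^1([t_0,\infty))$ and, for all $t\ge t_0$,
\[
\|v(t)\|_{2,2}+\|v_t(t)\|+|\omega(t)|+|\dot\omega(t)|+|\chi(t)-e_1|\le K\sqrt{E(0)}\,e^{-\kappa t}.
\]
\end{theorem}

\begin{proof}
Given $t\ge2$, choose an admissible $s\in(t-2,t-1)$ with $v(s)\in V$ and $\D(s)\le\int_{t-2}^{t-1}\D$. Since $\|f\|^2\le K\D$, Lemma \ref{lem:energy} gives
\[
\sigma=\|\nabla v(s)\|^2+\int_s^\infty\|f\|^2\le K\int_{t-2}^\infty\D\le KE(0)\,e^{-2\kappa t}.
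\]
Choose $t_0\ge2$ so that $KE_*e^{-2\kappa t_0}\le\delta$, and let $t\ge t_0$. Lemma \ref{lem:H1} then gives $\int_s^\infty\|v_t\|^2\le c\sigma$. By \eqref{sys} and \eqref{force}, on $(s,\infty)$ we have
\begin{equation}\label{last}
|\dot\omega|\le c\big(\|v_t\|+|\sin\varphi|\big),\qquad\|f_t\|^2\le K\big(\D+\|v_t\|^2\big).
\end{equation}
Therefore $\sigma'\le KE(0)e^{-2\kappa t}$. Lemma \ref{lem:H2} now yields the regularity of $v$, hence that of $\omega$, and the bounds for $\|v(t)\|_{2,2}$ and $\|v_t(t)\|$. The remaining terms are bounded by Lemma \ref{lem:energy} and \eqref{last}.
\end{proof}

\begin{remark}\label{rem:misprint}
The hypothesis of \cite[Theorem 3.1]{GM2} is condition (3.3) of that paper, which we read as
\[
\rho\|v(0)\|^2+\C\big(\omega(0)-a(0)\big)^2<2\beta^2\big(1+\chi_1(0)\big).
\]
The printed formula has $\omega_0^2$ in place of $\omega_0$. It also has an extra factor $\C$ in front of $\beta^2$, as does the printed potential energy. We regard these as misprints, since they are dimensionally inconsistent with the equations; compare \eqref{body}. The displayed condition implies $E(0)<2\beta^2$, so Theorem \ref{thm:main} applies. The solution $\mathsf s^-$ shows that the threshold $2\beta^2$ cannot be raised.
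\end{remark}

\begin{remark}
Although this is not needed above, the energy condition serves only to select the limit: \emph{every} global weak solution tends exponentially to $\mathsf s^+$ or to $\mathsf s^-$ in the norms of Theorem \ref{thm:main}, with constants depending on the solution. Convergence without a rate is due to \cite{GM1}; see \cite{CDM} for rates near unstable equilibria.

To prove this, redefine $\D=\|\nabla v\|^2+\omega^2+\sin^2\varphi$ and replace $m\varphi$ by
\[
G=\big[q\cos\varphi+\Lambda(q-\omega+a)\big]\sin\varphi,\qquad k\Lambda=1+2\sup\omega^2 .
\]
Then $G$ is bounded and $|G|\le K\D$. Estimate \eqref{q} holds at any energy, and it gives
\[
\dot G\ge\omega^2+(k\Lambda-2\omega^2)\sin^2\varphi-K\|v\|\big(|\omega|+|\sin\varphi|\big)\ge\tfrac12(\omega^2+\sin^2\varphi)-K\|v\|^2 .
\]
Hence, for admissible $s$,
\[
\int_s^t\D\le K\big[E(s)-E(t)\big]+2\big[G(t)-G(s)\big].
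\]
So $\D$ is integrable, the Lipschitz function $\sin\varphi$ tends to $0$, and $\cos\varphi\to\xi\in\{1,-1\}$. At large times $|\xi-\cos\varphi|\le\sin^2\varphi$, and therefore $|E-\beta^2(1-\xi)|\le K\D$. Letting $t\to\infty$ along a sequence on which $\D\to0$, we get $\int_s^\infty\D\le K\D(s)$ for almost all large $s$. Thus $\int_s^\infty\D$ decays exponentially. The proof of Theorem \ref{thm:main} now applies, with $\omega(t)$ and $\sin\varphi(t)$ bounded by their norms in $W^{1,2}(s,\infty)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CDM} F. Cellarosi, A. Dutta and G. Mazzone, Asymptotic stability of solutions to semilinear evolution equations in Banach spaces, arXiv:2506.21437 (2025).
\bibitem{FK} H. Fujita and T. Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.
\bibitem{Ga1} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
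\bibitem{Ga2} G.P. Galdi, Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity, arXiv:1704.01438 (2017).
\bibitem{GM1} G.P. Galdi and G. Mazzone, On the motion of a pendulum with a cavity entirely filled with a viscous liquid, in \emph{Recent Progress in the Theory of the Euler and Navier--Stokes Equations}, London Math. Soc. Lecture Note Ser. 430, Cambridge University Press, 2016.
\bibitem{GM2} G.P. Galdi and G. Mazzone, Stability and long-time behavior of a pendulum with an interior cavity filled with a viscous liquid, \emph{RIMS K\^oky\^uroku} 2058; arXiv:1707.04167 (2017).
\bibitem{HZ} A. Haraux and E. Zuazua, Decay estimates for some semilinear damped hyperbolic problems, \emph{Arch. Rational Mech. Anal.} 100 (1988), 191--206.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
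\bibitem{Hey} J.G. Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, \emph{Indiana Univ. Math. J.} 29 (1980), 639--681.
\bibitem{Ko} V. Komornik, \emph{Exact Controllability and Stabilization: The Multiplier Method}, Masson--Wiley, 1994.
\bibitem{MPS} G. Mazzone, J. Pr\"uss and G. Simonett, A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity, arXiv:1804.05403 (2018).
\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, \emph{J. Differential Equations} 246 (2009), 3902--3931.
\bibitem{Se} J. Serrin, The initial value problem for the Navier--Stokes equations, in \emph{Nonlinear Problems}, University of Wisconsin Press, 1963, 69--98.
\bibitem{So} H. Sohr, \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.
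\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\end{thebibliography}
\end{document}
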